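\documentclass[a4paper,12pt]{article}
\usepackage{amsmath, amssymb, amsthm, geometry}
\usepackage{hyperref}

\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sub}{\subseteq}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1:} #2.\par\nopagebreak\smallskip}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\title{Quasi-compactness of N\'eron models of abelian schemes, and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the component groups of a separated N\'eron model of any abelian scheme over a regular excellent base are finitely generated and form a constructible sheaf. We deduce that the model is of finite type if the reduction is semiabelian, if the base is of finite type over $\bb Z$, if the relative dimension is one, or if the boundary has normal crossings in characteristic zero. In general it is not of finite type: we construct a counterexample over the affine plane over every field which is not algebraic over a finite field. We give an application to torsion points.
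\end{abstract}

\section{Introduction}

Let $S$ be a regular excellent scheme and $A$ an abelian scheme over a dense open $U\sub S$. As in \cite{Hol19}, a N\'eron model of $A$ is a smooth \emph{separated} algebraic space $N/S$ which extends $A$ and has the N\'eron mapping property. Holmes \cite[Theorem 2.1]{Hol16} proved that $N$ is automatically of finite type when $A$ is the jacobian of a nodal curve over $S$ with regular total space. The same conclusion was obtained for jacobians of nodal curves over toroidal bases by Holmes, Molcho, Orecchia and Poiret \cite{HMOP}, and for certain Lagrangian fibrations of symplectic fourfolds by Kim \cite[\S1]{Kim}. These proofs rest on explicit descriptions of $N$. In this paper we treat arbitrary abelian schemes, with arbitrary reduction and in all characteristics. Write $N^0$ for the fibrewise identity component of $N$.

\begin{theorem}\label{thm:intro}
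Suppose that $A$ has a N\'eron model $N$ over $S$. Then $N/N^0$ is a constructible sheaf of finitely generated abelian groups. In particular, $N$ is of finite type if and only if the component groups of its geometric fibres are torsion. This is so in each of the following cases:
\begin{enumerate}
\item $A$ extends to a semiabelian scheme over $S$;
\item $S$ is locally of finite type over $\bb Z$, or over an algebraic extension of a finite field;
\item $A$ has relative dimension $1$;
\item $S$ is a $\bb Q$-scheme and $S\setminus U$ is contained in a normal crossings divisor.
\end{enumerate}
\end{theorem}

The first case contains Holmes's theorem, and the other three involve no semistability hypothesis. The theorem also rules out, for abelian schemes, the behaviour in Oesterl\'e's example \cite[10.1/11]{BLR} of a N\'eron model that fails to be quasi-compact although each fibre is.

One would like to dispense with conditions (1)--(4) altogether, but this is impossible. In Theorem \ref{thm:example} we construct an abelian surface over an open subset of $\bb A^2_{\bb Q}$ whose N\'eron model exists, is separated, and has infinitely many components over the origin. In characteristic $p$ there are such examples, of larger relative dimension, even with smooth boundary. Together with Theorem \ref{thm:intro} this determines exactly when quasi-compactness is automatic over smooth varieties.

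\begin{corollary}\label{cor:range}
Let $k$ be a field and let $d,g\ge1$. The following are equivalent:
\begin{enumerate}
\item over smooth $k$-varieties of dimension $d$, every N\'eron model of an abelian scheme of relative dimension $g$ is of finite type;
\item $d=1$, or $g=1$, or $k$ is algebraic over a finite field.
\end{enumerate}
\end{corollary}

The papers \cite{HMOP,Poi,Kim} allow N\'eron models to be non-separated, and infinite component groups are common in that setting. The point of our example is that it is separated. Our finiteness proofs use separatedness, and we make no claims about non-separated models. In the last section we extend the application to torsion points given in \cite{Hol16}.

\section{The component groups form a constructible sheaf}

We first fix some terminology. Throughout, $S$ is regular and excellent, $U\sub S$ is dense open, and $A/U$ is an abelian scheme. A \emph{N\'eron model} of $A$ is a smooth separated algebraic space $N/S$ with $N_U=A$ such that $N(T)\to A(T_U)$ is bijective for every smooth $S$-scheme $T$. It is a commutative group space. Since $N$ is locally of finite presentation, the mapping property also holds when $T$ is a cofiltered limit of affine smooth $S$-schemes. Rational sections of an abelian scheme over a regular base are everywhere defined \cite[8.4/6]{BLR}, so shrinking $U$ does not affect $N$.

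The open subgroup $N^0$ is of finite type over $S$. Indeed, if $S$ is affine and $W\sub N^0$ is a quasi-compact open neighbourhood of the unit section, then addition $W\times_SW\to N^0$ is surjective. The quotient $\Phi=N/N^0$ is \'etale over $S$, and we view it as a sheaf on the small \'etale site. For a geometric point $s$ of $S$ we write $R_s$ for the strict henselisation of $S$ at $s$. Then
\[
\Phi_s=N(R_s)/N^0(R_s)
\]
is the component group of the fibre $N_s$.

A sheaf of abelian groups is \emph{constructible} if, locally on $S$, it is locally constant with finitely generated stalks on each stratum of a finite stratification. Subsheaves and quotients of constructible sheaves are constructible, and so is a sheaf generated by finitely many sections over \'etale $S$-schemes of finite type. A constructible sheaf with finite stalks is covered, as a sheaf of sets, by an \'etale $S$-scheme of finite type (locally on $S$). See \cite[IX, \S2]{SGA4}.

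\begin{theorem}\label{thm:constr}
If $A$ has a N\'eron model $N$, then $\Phi$ is constructible. Consequently the preimage $N^\tau\sub N$ of the torsion subsheaf of $\Phi$ is of finite type over $S$, and $N$ is of finite type if and only if every $\Phi_s$ is torsion.
\end{theorem}

The group $N^\tau$ is the analogue of the saturated model of \cite{HMOP}. The proof follows the pattern of the Mordell--Weil theorem. Gabber's finiteness theorem replaces the weak Mordell--Weil theorem, and Lemma \ref{lem:bounded} below replaces Northcott's theorem.

\begin{proof}
The last sentence follows from the first, as $N\to\Phi$ is an $N^0$-torsor.

\step{1}{Reduction to an affine base}
The question is local on $S$, and we may shrink $U$. So we assume that $S=\on{Spec}R$ is integral, that $U=\on{Spec}R[1/t]$ for some non-zero $t\in R$, that $A$ is a closed subscheme of $\bb P^r_U$, and that some prime $\ell\ge3$ is invertible in $R$. Note that $N(R_s)=A(R_s[1/t])$.

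\step{2}{Heights}
Let $\mathbf x=(x_j)$ be a finite family of sections generating a line bundle $L$ on $A$, and let $P\in A(R_s[1/t])$. The ring $R_s$ is factorial, so we can trivialise $P^*L$ in such a way that the $x_j(P)$ are elements of $R_s$ without common factor. They generate an ideal $\fa_{\mathbf x}(P)\sub R_s$ which contains a power of $t$ and does not depend on the choice made. Let $h_{\mathbf x}(P)$ be the least real number $h\ge0$ such that
\[
v(\fa_{\mathbf x}(P))\le h\,v(t)
\]
for every discrete valuation $v$ of $\on{Frac}R_s$ which is non-negative on $R_s$. The constants below are independent of both $s$ and $P$.

\emph{If $\mathbf x$ and $\mathbf y$ generate the same line bundle, then $h_{\mathbf x}-h_{\mathbf y}$ is bounded.} Since $A/U$ is proper, $\bigoplus_{n\ge0}H^0(A,L^n)$ is finite over the $R[1/t]$-subalgebra generated by $\mathbf x$. So each $y_j$ satisfies a homogeneous equation of integral dependence over that subalgebra, and likewise with $\mathbf x$ and $\mathbf y$ exchanged. Clearing denominators gives an integer $c$ such that
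\[
\bigl|\min_j v(x_j(P))-\min_j v(y_j(P))\bigr|\le c\,v(t)
\]
for all $v$. Use the trivialisation adapted to $\mathbf x$, and let $\lambda$ be a greatest common divisor of the $y_j(P)$. The inequality at the primes of height one shows that $t^c\lambda^{\pm1}\in R_s$. Hence $|v(\lambda)|\le c\,v(t)$ for all $v$, and $|h_{\mathbf x}(P)-h_{\mathbf y}(P)|\le2c$.

From now on $L=\ca O(1)$, $\mathbf x$ is the family of coordinates on $\bb P^r$, and $h=h_{\mathbf x}$. \emph{For each $a\in A(U)$ there is a constant $C$ such that}
\begin{equation}\label{eq:descent}
h(\ell P+a)\ge 2h(P)-C.
\end{equation}
To see this, let $\psi\colon A\to A$ be the map $P\mapsto\ell P+a$. On each geometric fibre, $\psi^*L\otimes L^{-2}$ is algebraically equivalent to $L^{\ell^2-2}$. It is therefore the $(\ell^2-2)$-th power of an ample bundle there, so it is globally generated and has no higher cohomology. As $U$ is affine, $\psi^*L\otimes L^{-2}$ is generated by a finite family $\mathbf y$ of sections on $A$. The products $x_ix_jy_k$ generate $\psi^*L$, and their ideal at $P$ is $\fa_{\mathbf x}(P)^2\fa_{\mathbf y}(P)$, so they give a height of at least $2h(P)$. The family $\psi^*\mathbf x$ also generates $\psi^*L$, and gives the height $h(\ell P+a)$. This proves \eqref{eq:descent}. The same argument applies over any connected affine \'etale $S$-scheme.

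\step{3}{Descent}
Let $\iota\colon U\to S$ be the inclusion. The Kummer sequence embeds $\iota_*A/\ell\,\iota_*A$ in $R^1\iota_*A[\ell]$. By Gabber's theorem \cite[XIII, 1.1.1]{ILO}, higher direct images along finite-type morphisms of quasi-excellent noetherian $\bb Z[1/\ell]$-schemes preserve constructibility of $\bb Z/\ell$-sheaves. Thus $\iota_*A/\ell\,\iota_*A$ is constructible with finite stalks. So there are finitely many connected affine \'etale $S$-schemes $S_j$ and sections $a_j\in N(S_j)$ such that, for every $s$, each class in $N(R_s)/\ell N(R_s)$ contains a germ of some $a_j$.

Let $C\ge0$ be an integer for which \eqref{eq:descent} holds for all the $a_j$, and put $b=C+1$. Any $P\in N(R_s)$ can be written $\ell P'+a_j$, and if $h(P)>b$ then
\[
h(P')\le\tfrac12(h(P)+C)<h(P)-\tfrac12 .
\]
Hence, for every $s$, the group $N(R_s)$ is generated by the germs of the $a_j$ and the points of height at most $b$.

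\step{4}{Points of bounded height}
Suppose $h(P)\le b$. By the valuative criterion, $t^b$ is integral over $\fa=\fa_{\mathbf x}(P)$. For an ideal $\fa$ with $r+1$ generators in a regular ring, the Brian\c con--Skoda theorem \cite{LS} says that the integral closure of $\fa^{r+1}$ lies in $\fa$. So $t^{b(r+1)}\in\fa$.

Let $X\sub\bb A_S^{2r+2}$, with coordinates $f_0,\dots,f_r,g_0,\dots,g_r$, be defined by
\[
f_0g_0+\dots+f_rg_r=t^{b(r+1)}
\]
together with the homogeneous equations of $A$ in the variables $f_j$, with denominators cleared. Then $(f_0:\dots:f_r)$ is a morphism $X_U\to A$, and every point of height at most $b$ comes from $X(R_s)$.

Given an integer $e$, Lemma \ref{lem:bounded} provides a quasi-compact open $M\sub N$ containing all these points whenever $\dim R_s\le e$. The image of $M$ and the $a_j$ generate a constructible subsheaf $\Psi^e\sub\Phi$, and by Step 3
\begin{equation}\label{eq:psi}
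\Psi^e_s=\Phi_s\quad\text{whenever }\dim R_s\le e.
\end{equation}
If $S$ has finite dimension, the proof is complete.

\step{5}{Bases of infinite dimension}
As $N^0$ is quasi-compact and separated, there is an $e_0\ge1$ such that its quasi-coherent cohomology vanishes in degrees $\ge e_0$ \cite[Tag 072B]{Stacks}. Let $Y$ be a noetherian local scheme, and $\sigma\colon Y\to N$ a morphism for which $\sigma^{-1}(N^0)$ is the punctured spectrum. Then $\dim Y\le e_0$. Indeed, $\sigma$ is affine because $N$ is separated, and by Grothendieck's non-vanishing theorem the structure sheaf of the punctured spectrum has non-zero cohomology in degree $\dim Y-1$ if $\dim Y\ge1$. Localising at a generic point of the complement of $\sigma^{-1}(N^0)$, we obtain:
\begin{quote}
a morphism from a noetherian scheme to $N$ factors through $N^0$ as soon as it sends all points of codimension at most $e_0$ into $N^0$.
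\end{quote}

Now let $x\in S$ and put $\Psi=\Psi^e$ with $e=e_0+\dim\ca O_{S,x}$. Choose a regular dense open $Z\sub\overline{\{x\}}$ on which $\Psi$ is locally constant. By noetherian induction it suffices to show that $\Phi|_Z=\Psi|_Z$. Let $Y$ be the strict henselisation of $Z$ at a geometric point $s$, and let $\phi\in\Phi_s=\Gamma(Y,\Phi)$. The sheaf $\Psi|_Y$ is constant, and by \eqref{eq:psi} it agrees with $\Phi|_Y$ at all points of codimension at most $e_0$ in $Y$. After subtracting an element of $\Psi_s$ we may assume that $\phi$ vanishes at the generic point of $Y$, and then it vanishes at all those points. The statement above, applied to a lift of $\phi$ to $N(Y)$, gives $\phi=0$.
\end{proof}

In the next lemma we test sections on traits along which certain orders of vanishing are bounded uniformly in $s$. This idea comes from Holmes's proof \cite{Hol16}. The use of ultraproducts for approximation goes back to \cite{BDLD}, and the ring $B$ below is a cataproduct in the sense of \cite{Sch}.

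\begin{lemma}\label{lem:bounded}
In the situation of Step 1, let $X$ be an affine $S$-scheme of finite type with a $U$-morphism $X_U\to A$, and let $e$ be an integer. There is a quasi-compact open $M\sub N$ such that, whenever $\dim R_s\le e$, the image of
\[
X(R_s)\to A(R_s[1/t])=N(R_s)
\]
lies in $M(R_s)$.
\end{lemma}

\begin{proof}
Suppose not. Let $(M_i)_{i\in I}$ be the family of all quasi-compact opens of $N$ containing $A$. For each $i$ choose a strict henselisation $(R_i,\fm_i)$ of $S$, of dimension at most $e$, and a point $\xi_i\in X(R_i)$ whose image $\sigma_i\in N(R_i)$ is not in $M_i(R_i)$. Choose an ultrafilter on $I$ containing the set $\{i:M_i\supseteq M\}$ for every quasi-compact open $M$. The words `almost all' refer to this ultrafilter. Almost all the $R_i$ have the same dimension, which is positive.

Let $B$ be the ring of Lemma \ref{lem:cata}. The $\xi_i$ define a point $\xi\in X(B)$. As $B$ is a filtered colimit of smooth $R$-algebras, the image of $\xi$ in $A(B[1/t])$ extends to a point of $N(B)$. As $B$ is strictly henselian, this point lifts to $w\in W(B)$ for some affine scheme $W$ \'etale over $N$. We will show that $\sigma_i$ factors through the image of $W$ for almost all $i$. That image is contained in almost all the $M_i$, so this is a contradiction.

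Fix a closed immersion $W\sub\bb A^n_S$. Then $Y=X_U\times_AW_U$ is closed in $\bb A^n_{X_U}$ and \'etale over $X_U$, and $(\xi,w)$ sends the generic point of $\on{Spec}B$ into $Y$. By the jacobian criterion at its image, there are polynomials $F_1,\dots,F_n,Q\in\ca O(X)[T_1,\dots,T_n]$ with the following properties. On the open set $tQ\ne0$ the equations $F_1=\dots=F_n=0$ define $Y$; and if $J=\det(\partial F_j/\partial T_k)$, then $(JQ)(\xi,w)\ne0$ in $B$. Note that $F_j(\xi,w)=0$, since $B$ is a domain.

Choose $a$ with $(JQ)(\xi,w)\notin\fm_B^a$, and represent $w$ modulo $\fm_B^{2a}$ by a family of vectors $w_i\in R_i^n$. For almost all $i$ we have
\[
F_j(\xi_i,w_i)\in\fm_i^{2a}\quad(1\le j\le n),\qquad (JQ)(\xi_i,w_i)\notin\fm_i^a .
\]
Fix such an $i$. The $\fm_i$-adic order is a discrete valuation $v$ on $\on{Frac}R_i$; let $V$ be its completed valuation ring. At $(\xi_i,w_i)$ we have $v(F_j)\ge2a>2v(J)$. Newton's lemma gives $w'\in V^n$ with $F_j(\xi_i,w')=0$ for all $j$ and $v(w'-w_i)\ge2a-v(J)>a$. In particular $Q(\xi_i,w')\ne0$, so $(\xi_i,w')\in Y(\on{Frac}V)$.

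Since $W$ is closed in $\bb A^n_S$ we get $w'\in W(V)$, and the image of $w'$ in $N(V)$ agrees generically with $\sigma_i$. The two are equal because $N$ is separated. The map $R_i\to V$ is local, so $\sigma_i$ sends the closed point, and hence all of $\on{Spec}R_i$, into the image of $W$.
\end{proof}

We use two standard theorems on regular homomorphisms. A flat local homomorphism from an excellent local ring to a noetherian local ring is regular if its closed fibre is geometrically regular (Andr\'e \cite{And}). A regular homomorphism of noetherian rings is a filtered colimit of smooth ones (Popescu \cite[Tag 07GC]{Stacks}).

\begin{lemma}\label{lem:cata}
Let $R$ be a regular excellent ring, and let $(R_i,\fm_i)_{i\in I}$ be strict henselisations of $R$ at primes of height $d$. Let $(R^*,\fm)$ be their ultraproduct for some ultrafilter on $I$, and put $B=\varprojlim R^*/\fm^n$. Then $B$ is a complete regular local ring with separably closed residue field, $B/\fm_B^n$ is the ultraproduct of the $R_i/\fm_i^n$, and $B$ is a filtered colimit of smooth $R$-algebras.
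\end{lemma}

\begin{proof}
Each $\fm_i$ has $d$ generators. So $\fm$ has $d$ generators, and $\fm^n$ is the ultraproduct of the $\fm_i^n$. It follows that $B$ is complete and noetherian with $B/\fm_B^n=R^*/\fm^n$. Its graded ring is a polynomial ring in $d$ variables over the ultraproduct of the residue fields, so $B$ is regular. This argument applies to any family of regular local rings of fixed dimension. In our case the residue fields are separably closed, and hence so is their ultraproduct.

Let $\fp\sub R$ be the preimage of $\fm_B$. By the theorems of Andr\'e and Popescu, it remains to show that $R_\fp\to B$ is flat with geometrically regular closed fibre. As $\fp$ is finitely generated, it maps into $\fm_i$ for almost all $i$. Any element of $R\setminus\fp$ is a unit in almost all the $R_i$, so we are free to invert it.

By excellence we may thus assume that $R/\fp$ is regular, and that $\fp$ is generated by $c=\on{ht}\fp$ elements. These are linearly independent in almost all the $\fm_i/\fm_i^2$, and hence in $\fm_B/\fm_B^2$. So a regular system of parameters of $R_\fp$ is a regular sequence in $B$, which proves flatness.

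Let $L$ be a finite purely inseparable extension of $\kappa(\fp)$, and let $D$ be the integral closure of $R/\fp$ in $L$. By excellence $D$ is finite over $R$, and after inverting another element of $R\setminus\fp$ it is regular. It is radicial over $R/\fp$, so almost all the rings $D\otimes_RR_i$ are regular local of dimension $d-c$. Since $D$ is a finitely presented $R$-module, their ultraproduct is $D\otimes_RR^*$. This ring is finite over $R^*$, so its completion at its maximal ideal is its $\fm$-adic completion, namely $D\otimes_RB=L\otimes_RB$. By the first paragraph $L\otimes_RB$ is regular, as required.
\end{proof}

\section{When the N\'eron model is of finite type}

We now complete the proof of Theorem \ref{thm:intro}.

\begin{theorem}\label{thm:cases}
In each of the cases (1)--(4) of Theorem \ref{thm:intro}, a N\'eron model $N$ of $A$ is of finite type over $S$.
\end{theorem}

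\begin{proof}
By Theorem \ref{thm:constr} it suffices to show that each $\Phi_s$ is torsion. We keep the notation of Step 1 of its proof, and may assume that $s$ does not lie in $U$.

The residue field of $R_s$ is infinite, so there is a line in the tangent space on which the leading form of $t$ does not vanish. Hence $R_s$ has a regular quotient of dimension one in which $t\neq0$. Let $V$ be the completion of this quotient, $F$ its fraction field, and $\ca N/V$ the classical N\'eron model of $A_F$. Since $N$ is separated, $N(V)$ injects into $A(F)$, and so
\begin{equation}\label{eq:trait}
\Phi_s=N(V)/N^0(V)\hookrightarrow A(F)/N^0(V).
\end{equation}

\emph{Case 1.} Let $G/S$ be a semiabelian extension of $A$. The mapping property gives a homomorphism $G\to N^0$, so $G(V)\sub N^0(V)$. By \cite[7.4/3]{BLR} we have $G_V=\ca N^0$. Thus $G(V)$ has finite index in $A(F)$, and $\Phi_s$ is finite by \eqref{eq:trait}.

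\emph{Case 2.} Since $\Phi$ is constructible and $S$ is Jacobson, we may assume that $s$ lies over a closed point. Then $V$ has residue field $\overline{\bb F}_p$. By the implicit function theorem, $N^0(V)$ is open in $A(F)=\ca N(V)$. So it contains the kernel of $\ca N(V)\to\ca N(V/\fm_V^n)$ for some $n$. The group $\ca N(V/\fm_V^n)$ is a successive extension of $\ca N(\overline{\bb F}_p)$ and of $\overline{\bb F}_p$-vector spaces, so it is torsion. Again we conclude by \eqref{eq:trait}.

\emph{Case 3.} After shrinking $U$, the curve $A$ is given by a Weierstrass equation in $x,y$ with coefficients in $R$. Let $v_1,\dots,v_k$ be the valuations attached to the prime factors of $t$ in $R_s$. For each $j$, the subgroups
\[
A_{j,n}=\{0\}\cup\{P\in A(\on{Frac}R_s)\setminus\{0\}: v_j(x(P))<-2n\,v_j(t)\},\qquad n\ge0,
\]
decrease and have trivial intersection. Choose distinct $\tau_0,\dots,\tau_k\in N^0(R_s)$, and then choose $n$ such that the $\tau_i$ are distinct modulo each $A_{j,n}$.

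Let $\sigma\in N(R_s)$ represent a non-zero class in $\Phi_s$. Each $A_{j,n}$ contains at most one of the $k+1$ points $\sigma+\tau_i$, so after changing the representative we may assume that $\sigma$ lies in none of the $A_{j,n}$. The locus where $\sigma$ meets the unit section is closed and misses the closed point, so it is empty. Hence $x(\sigma)\in R_s[1/t]$. It follows that $t^{2n}x(\sigma)\in R_s$, and then $t^{3n}y(\sigma)\in R_s$ by normality.

Thus every non-zero class comes from $X(R_s)$, where $X/S$ is the affine Weierstrass model with coordinates $t^{2n}x$ and $t^{3n}y$. Lemma \ref{lem:bounded} shows that $\Phi_s$ is finite.

\emph{Case 4.} We return to the given $U$, and pass to $S=\on{Spec}R_s$. We may then assume that $U$ is as in Lemma \ref{lem:nc} below. Given $\sigma\in N(S)$, that lemma provides $n\ge1$ and a morphism $Z\to N^0$ which agrees with $n\sigma$ over $Z\cap U$. By separatedness they agree on $Z$. So $n$ kills the class of $\sigma$ in $\Phi_s$.
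\end{proof}

\begin{lemma}\label{lem:nc}
Let $S$ be a regular excellent strictly local $\bb Q$-scheme, let $t_1,\dots,t_r$ be part of a regular system of parameters, and let $U=\{t_1\cdots t_r\ne0\}$ and $Z=\{t_1=\dots=t_r\}$. Suppose that $A/U$ has a N\'eron model $N$, and let $\sigma\in A(U)$. Then for some $n\ge1$ the restriction of $n\sigma$ to $Z\cap U$ extends to a morphism $Z\to N^0$.
\end{lemma}

\begin{proof}
We write $G=N^0$, and we may replace $\sigma$ by a positive multiple.

\step{1}{Reduction to a polydisc}
By the semistable reduction theorem there is an $m$ such that $A$ has semiabelian reduction at the generic points of the boundary of $S'=S[t_1^{1/m},\dots,t_r^{1/m}]$. Component groups in codimension one are finite. So we may assume that there is an open $S_1\supseteq U$ containing the generic points of the divisors $t_i=0$, with preimage $S_1'\sub S'$, such that:
\begin{enumerate}
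\item[(i)] $\sigma$ extends to a section of $G$ over $S_1$;
\item[(ii)] the pullback of $A$ extends to a semiabelian scheme $G'/S'_1$;
\item[(iii)] the trace map over $U$ extends to a homomorphism $\on{Res}_{S_1'/S_1}G'\to G|_{S_1}$.
\end{enumerate}
Here (iii) follows from the mapping property. From now on we use only (i)--(iii) and the fact that $G$ is a smooth separated commutative group space with connected fibres extending $A$.

By the theorems of Andr\'e and Popescu, $\ca O(S)$ is a filtered colimit of smooth $\bb Q[t_1,\dots,t_r]$-algebras, and all our data descend to one of them. So we may instead assume that $(t_1,\dots,t_r)\colon S\to\bb A^r_{\bb Q}$ is smooth, and must find the extension near a given point $s$ over the origin. The open $S_1$ still meets the component of each divisor $t_i=0$ through $s$, so its complement has codimension at least two near $s$. Choose a complex point over $s$. By faithful flatness of the analytic local ring, it is enough to find a holomorphic extension near that point. We therefore work on a small polydisc $\Delta$ with $t_1,\dots,t_r$ among its coordinates.

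\step{2}{Periods}
Let $H$ be the $\bb Q$-span of the periods of $A$. These are multivalued holomorphic sections of $\on{Lie}A$ on $\Delta\cap U$. Let $\gamma_i$ denote analytic continuation around $t_i=0$, and put $z_i=\log(t_i)/2\pi\sqrt{-1}$. Decompose $H=H^u\oplus H'$ under the commuting operators $\gamma_i$, where $H^u$ is the largest stable subspace on which they are all unipotent. Then $H^1(\bb Z^r,H')=0$. Write $\nu_i$ for the restriction of $\gamma_i-1$ to $H^u$. We need two facts.
\begin{enumerate}
\item[(a)] We have $\nu_i\nu_j=0$ for all $i,j$, and $\on{im}(\sum\nu_i)=\sum\on{im}\nu_i$.
\item[(b)] If $\eta\in H$ satisfies $(\gamma_i-1)^2\eta=0$, then $\eta-z_i(\gamma_i-1)\eta$ extends to a holomorphic section of $\on{Lie}G$ near any point of $S_1$ at which $t_i$ is the only $t_j$ that vanishes.
\end{enumerate}

Both follow from the standard theory of degenerations in weight one \cite{Schmid}. The monodromy theorem for $\gamma_i$ and $\gamma_i\gamma_j$ gives $\nu_i^2=0$ and $(\nu_i+\nu_j)^2=0$, so $\nu_i\nu_j=0$. A polarisation is non-degenerate on $H^u$, and the forms $\langle\,\cdot\,,\nu_i\,\cdot\,\rangle$ are symmetric and semidefinite of the same sign. So $\ker(\sum\nu_i)=\bigcap\ker\nu_i$, and taking orthogonal complements proves (a).

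For (b), the pullback of the given expression to $S'$ is $\eta-(z_i/m)(\gamma_i^m-1)\eta$. This comes from a holomorphic section of Deligne's canonical extension, of which $\on{Lie}G'$ is a quotient \cite[III.9]{FC}. By (iii) its trace is a holomorphic section of $\on{Lie}G$, and the trace is $m^r$ times the original expression.

\step{3}{A logarithm of $\sigma$}
Let $w$ be a multivalued holomorphic section of $\on{Lie}A$ with $\exp w=\sigma$, and put $c_i=(\gamma_i-1)w\in H$. If we change $w$ by an element of $H$, we still have $\exp(nw)=n\sigma$ for some $n\ge1$. Since $H^1(\bb Z^r,H')=0$, we can arrange in this way that all the $c_i$ lie in $H^u$.

By (i), near any point of $t_i=0$ as in (b) we can write $w=w_i+\eta_i$, where $w_i$ is a holomorphic section of $\on{Lie}G$ and $\eta_i\in H$. Thus $c_i=(\gamma_i-1)\eta_i$, and projecting to $H^u$ gives $c_i\in\on{im}\nu_i$. By (a) there is an $\eta\in H^u$ with $\sum\nu_i\eta=\sum c_i$. Replacing $w$ by $w-\eta$, we achieve
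\[
c_i\in\on{im}\nu_i,\qquad c_1+\dots+c_r=0 .
\]
By (a) again, each $c_j$ is fixed by all the $\gamma_i$. So $w_0=w-\sum z_jc_j$ is single-valued. Near a point of $t_i=0$ as above,
\[
w_0=w_i+(\eta_i-z_ic_i)-\sum_{j\ne i}z_jc_j ,
\]
and every term is a holomorphic section of $\on{Lie}G$ by (b). By Hartogs' theorem, $w_0$ extends to a section of $\on{Lie}G$ on $\Delta$.

Along $Z\cap U$ we can choose branches with $z_1=\dots=z_r$, and then $w=w_0$. So $\exp(nw_0)$ is the required extension.
\end{proof}

\section{The N\'eron model need not be of finite type}

\begin{theorem}\label{thm:example}
Let $k$ be a field which is not algebraic over a finite field. There is an abelian scheme of relative dimension $2$ over a dense open $U\sub\bb A^2_k$ which has a N\'eron model over $\bb A_k^2$ with infinite component group at the origin. If $k$ has positive characteristic, there is also such an abelian scheme, of larger relative dimension, for which $U$ is the complement of a line.
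\end{theorem}

The infinitely many components come from the rational maps from a cone over an elliptic curve to the curve itself. Koll\'ar \cite[\S1]{Kol} uses the same maps to produce infinitely many flops. We move them to a smooth base by taking fixed points in a Weil restriction, following Edixhoven \cite{Edi}. The essential point is to choose the projection of the cone so that the result is separated.

\begin{proof}
Let $E$, $\mu_m$ and $f\colon E\to\bb P^1$ be as in Lemma \ref{lem:map} below. We construct an example of relative dimension $\deg(f)/m$ over the complement $U$ of the lines in $S=\bb A^2_k$ which correspond to branch points of $f$. Both assertions follow from this.

The abelian scheme $A$ will be defined over $k$. N\'eron models descend along \'etale covers \cite[\S2.2]{Poi}, as does separatedness. So in constructing the model we may make a finite separable extension of $k$, and we assume that $\mu_m$ is constant and that all geometric endomorphisms of $E$ are defined over $k$.

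\step{1}{Gluing translates}
Let $\tilde S\to S$ be the blowup of the origin, with its projection to $\bb P^1$. Put $\tilde Y=E\times_{\bb P^1}\tilde S$ and let $q\colon\tilde Y\to E$ be the projection. Then $\tilde Y$ is the total space of a line bundle on $E$, and its fibre over $0\in S$ is the zero section.

Let $\tilde Y\to Y\to S$ be the Stein factorisation. The first map contracts the zero section to a rational point and is an isomorphism elsewhere. The surface $Y$ is normal, hence Cohen--Macaulay, so $Y\to S$ is finite and flat. It is \'etale over $U$. Therefore
\[
G=\on{Res}_{Y/S}(E\times_kY)
\]
is a smooth separated group scheme of finite type \cite[7.6]{BLR}, and $G_U$ is an abelian scheme. A point of $G(T)$ is a $k$-morphism $T\times_SY\to E$.

Each $\alpha\in\on{End}E$ gives a section $\alpha q$ of $G$ over $S\setminus\{0\}$. Take a copy $G^{(\alpha)}$ of $G$ for every $\alpha$, and identify its restriction to $S\setminus\{0\}$ with that of $G$ by $\beta\mapsto\beta+\alpha q$. Gluing gives a smooth $S$-scheme $N'$ with $N'_U=G_U$. Its fibre over the origin is the disjoint union of the fibres of the $G^{(\alpha)}$.

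\step{2}{The mapping property}
Let $T/S$ be smooth, with fibre $T_0$ over the origin. Since $T\times_S\tilde Y$ is regular, a point of $G(T_U)$ extends uniquely to a morphism $\psi\colon T\times_S\tilde Y\to E$. By rigidity, the restriction of $\psi$ to $T_0\times_kE$ has the form $(x,P)\mapsto\psi(x,0)+\alpha(P)$, where $\alpha\in\on{End}E$ is locally constant on $T_0$.

Working locally on $T$, we may assume that $\alpha$ is constant. Then $\psi-\alpha q$ is constant on the fibres of $T\times_S\tilde Y\to T\times_SY$. Stein factorisation commutes with flat base change, so $\psi-\alpha q$ descends to $T\times_SY$. This gives an extension $T\to G^{(\alpha)}\sub N'$ of our point.

Conversely, if an extension sends $x\in T_0$ into $G^{(\alpha')}$, then $\psi-\alpha'q$ is constant on $\{x\}\times E$, so $\alpha'=\alpha$. As $G$ is separated, the extension is unique. In particular the local extensions glue. Thus $N'$ has the mapping property, and it is therefore a group scheme.

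\step{3}{Separatedness}
We must show that the unit section of $N'$ is closed. It is closed in $G^{(0)}$. For $\alpha\ne0$, its intersection with $G^{(-\alpha)}$ is the image of $\alpha q\colon S\setminus\{0\}\to G$. Suppose that this image is not closed. Then there are a trait $T\to S$, sending only its closed point to the origin, and a morphism $\beta\colon T\times_SY\to E$ which equals $\alpha q$ on the generic fibre.

Lift $T$ to $\tilde S$. The scheme $D=T\times_{\tilde S}\tilde Y$ is finite and flat over $T$. So the maps $D\to E$ induced by $\beta$ and by $\alpha q$, which agree generically, are equal. The geometric closed fibre of $D$ is identified by $q$ with a geometric fibre of $f$, and all its points have the same image in the geometric closed fibre of $T\times_SY$. Hence $\alpha$ is constant on the points of a geometric fibre of $f$.

By Lemma \ref{lem:map} this fibre contains a point $P$ of infinite order. It also contains $\zeta P$, where $\zeta$ generates $\mu_m$. So $\alpha(1-\zeta)P=0$. This is impossible, since $\alpha(1-\zeta)$ is an isogeny.

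\step{4}{Fixed points}
The group $\mu_m$ acts on $Y$ over $S$, and on $G_U$ by $\psi\mapsto\zeta\psi\zeta^{-1}$. The action extends to $N'$ by the mapping property. Let $N\sub N'$ be the fixed locus and put $A=N_U$. Then $N$ is closed in $N'$, and it is smooth over $S$ because $m$ is invertible \cite[Proposition 3.4]{Edi}. Taking invariants in the mapping property of $N'$ gives the mapping property of $N$.

A geometric fibre of $Y_U\to U$ consists of $\deg(f)/m$ free orbits. So $A$ is an abelian scheme with geometric fibres $E^{\deg(f)/m}$, and $N$ is its N\'eron model. Finally, for every $n\in\bb Z$ the section $nq$ lies in $A(U)$, and its extension passes through $G^{(n)}$ over the origin. So the class of $q$ has infinite order in the component group there.
\end{proof}

\begin{lemma}\label{lem:map}
Let $k$ be as in Theorem \ref{thm:example}. There exist an integer $m\ge2$ invertible in $k$, an elliptic curve $E/k$ with a faithful action of $\mu_m$ by group automorphisms, and a separable $\mu_m$-invariant map $f\colon E\to\bb P^1$ of degree $2m$, such that every geometric fibre of $f$ contains a point of infinite order. In positive characteristic, the condition on the degree can be replaced by the condition that $f$ be \'etale over $\bb A^1$.
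\end{lemma}

\begin{proof}
We may assume that $k$ is $\bb Q$ or $\bb F_p(\theta)$. If the characteristic is not $2$, take any $E$, with $m=2$ and $z=x$ the Weierstrass coordinate. In characteristic $2$ take $E\colon y^2+y=x^3$, with $\mu_3$ acting on $x$, and $z=y$. In both cases $z\colon E\to\bb P^1$ is the quotient by $\mu_m$.

By comparison with the canonical height, the Weil height of $z(P)$ is bounded as $P$ runs over the torsion points of $E(\bar k)$. After adding to $z$ a constant of large height, we may therefore assume that $z^{-1}(0)$ contains no torsion point. Let $c$ be a bound for the heights of the new $z(P)$, choose $\lambda\in k^\times$ of height greater than $2c$, and put
\[
f=z+\lambda/z .
\]
This map is separable of degree $2m$. Its fibre over $\infty$ contains $z^{-1}(0)$. Any other geometric fibre contains points $P,P'$ with $z(P)z(P')=\lambda$, and by the choice of $\lambda$ these are not both torsion.

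In characteristic $p$, let $Q\in k[u]$ be a non-constant polynomial vanishing at the finite branch points of $f$. The map $u\mapsto u+Q(u)^{-p}$ sends these points and $\infty$ to $\infty$, and it has derivative $1$. Its composite with $f$ is therefore \'etale over $\bb A^1$, and each fibre of the composite contains a fibre of $f$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:range}]
If $d=1$ then (1) is N\'eron's theorem \cite[1.4/3]{BLR}. If $g=1$, or if $k$ is algebraic over a finite field, it follows from Theorem \ref{thm:cases}. In the remaining cases, pull back the abelian surface of Theorem \ref{thm:example} along a linear projection $\bb A^d_k\to\bb A^2_k$, and take its product with a constant abelian variety of dimension $g-2$. N\'eron models commute with smooth base change and with products, so (1) fails.
\end{proof}

\section{Consequences for torsion points}

Let $K$ be a number field. We use the following terminology from \cite{Hol16}.

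\begin{definition}
Let $U$ be a $K$-variety, $A/U$ an abelian scheme and $\sigma\in A(U)$. The \emph{uniform boundedness conjecture holds for $(A/U,\sigma)$} if, for each $d\ge1$, the orders of the torsion values $\sigma(u)$ at points $u\in U(\bar K)$ of degree at most $d$ over $K$ are bounded.
\end{definition}

Holmes proves this for jacobians of regular nodal curves which admit a N\'eron model over a proper base. His argument now applies beyond jacobians, and without semistability.

\begin{corollary}\label{cor:torsion}
Let $S/K$ be a smooth proper variety, $U\sub S$ dense open, and $A/U$ an abelian scheme with a N\'eron model $N$. Suppose that $S\setminus U$ is contained in a normal crossings divisor, or that $A$ extends to a semiabelian scheme over $S$, or more generally that all component groups of $N$ are torsion. Then the uniform boundedness conjecture holds for $(A/U,\sigma)$ for every $\sigma\in A(U)$.
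\end{corollary}

\begin{proof}
By Theorem \ref{thm:intro}, after replacing $\sigma$ by a positive multiple we may assume that $\sigma\in N^0(S)$. We now follow \cite[\S3]{Hol16}. Spread out $S$, $N^0$ and $\sigma$ over $\ca O_K[1/n]$ for some $n$, so that $S$ stays proper and $N^0$ stays smooth, separated and of finite type. Fix a prime $p\nmid n$.

Let $u\in U(L)$ with $[L:K]\le d$, and let $V$ be the local ring of $\ca O_L$ at a prime above $p$. By properness $u$ extends to a $V$-point of $S$, and so $\sigma(u)\in N^0_V(V)$. For $a$ prime to $p$ the group $N^0_V[a]$ is \'etale and separated over $V$. Hence the prime-to-$p$ torsion of $N_V^0(V)$ injects into the points of $N^0$ over the residue field of $V$.

That field has bounded cardinality and $N^0$ is of finite type over $\bb Z$. So if $\sigma(u)$ is torsion, the prime-to-$p$ part of its order is bounded independently of $u$. Repeating this with a second prime bounds the $p$-part.
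\end{proof}

\subsection{Examples}

The existence of a N\'eron model remains a strong hypothesis. For $S$ smooth and proper over $K$, Corollary \ref{cor:torsion} applies in the following situations.
\begin{enumerate}
\item $A$ is the jacobian of a strictly aligned nodal curve over $S$, whose total space need not be regular. A separated N\'eron model exists by \cite[Theorem 1.3]{Poi}.
\item The boundary is a normal crossings divisor, and $A$ has a toric additive semiabelian extension. A N\'eron model exists by \cite{Ore}.
\end{enumerate}
On the other hand, Theorem \ref{thm:example} marks a limit of the method. The section $q$ constructed there extends to a separated N\'eron model, but none of its positive multiples lies in the identity component.

\end{document}
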